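\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The optimal exponent for the arity of a near-unanimity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a set of at most $q$-ary relations on a $k$-element set, $k\ge3$, admits a near-unanimity function, then it admits one of arity $(Cq)^{3\cdot2^{k-3}}$, where $C$ is an absolute constant. The exponent cannot be lowered for any $k$.
\end{abstract}
\maketitle

\section{Preamble}

A function $f$ of arity at least three is a \emph{near-unanimity function} if
$$f(x,y,\dots,y)=f(y,x,y,\dots,y)=\dots=f(y,\dots,y,x)=y.$$
The usefulness of such a function depends on its arity. If the arity is $n+1$, then every relation preserved by $f$ is determined by its $n$-ary projections \cite{BP}, and the corresponding constraint satisfaction problems have strict width $n$ \cite{FV}. So one would like to know how large the least arity can be for relations of arity at most $q$ on a $k$-element set.

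Barto \cite{Barto} and Zhuk \cite{Zhuk} independently bounded this arity, and so proved that the existence of a near-unanimity function is decidable. The bound in the first version of \cite{Zhuk} is $(kq)^{2^{2k^2}+2}$. The journal version reduces it to $((k-1)(q-1))^{3^k}+2$. Barto and Bul\'in \cite{BB} obtained
$$\tfrac12(2q-2)^{3^k}+1,$$
which is the best upper bound we know of. Their bound also holds for absorbing functions.

In the other direction, Zhuk \cite{Zhuk} found examples where the least arity exceeds $(q-1)^{2^{k-2}}$ for $q\ge3$, and $2^{2^{k-3}}$ for $q=2$. Barto and Draganov \cite{BD} simplified these examples. Thus the exponent of $q$ was known to lie between $2^{k-2}$ and $3^k$.

In this paper we improve both bounds and show that the exponent is exactly $3\cdot2^{k-3}$. We also show that for absorbing functions it is exactly $2^{k-1}-1$.

The reduction to tree-formulas and the pumping argument that bounds their depth are taken from \cite{Zhuk,BB}. The new part of the upper bound is a recursion. We cut a tree into layers and redefine each layer over smaller algebras. The total number of layers is then bounded by counting subsets in an oriented graph.

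\section{Structure of the paper}

Section 3 contains the basic definitions and the main results.

In Section 4 we recall the known results that we need and introduce tree systems. We state two theorems on the number of leaves of a tree system and derive the upper bounds from them. The first of these theorems is proved in Section 5.

Section 6 deals with blockers. A blocker has an index, which does not increase when the blocker is moved along a relation. Blockers define an oriented graph on every algebra, and the indices color its arcs.

In Section 7 we take a system in which the index cannot be improved and transform it into a system over smaller algebras.

In Section 8 we complete the recursion and construct the examples for the lower bounds.

\section{Main results}

We follow the notation of \cite{Zhuk}. Let $E_k=\{0,\dots,k-1\}$, and let $R_k$ be the set of all predicates (relations) on $E_k$. For a finite set $G\subseteq R_k$, let $ar(G)$ be the largest arity in $G$. Let $[G]$ be the set of predicates definable from $G$ and equality by conjunction and existential quantification. We say that $G$ \emph{admits} a function if the function preserves all predicates of $G$.

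Let $N(k,q)$ be the least $n$ with the following property: every finite $G\subseteq R_k$ with $ar(G)\le q$ that admits a near-unanimity function admits one of arity $n$.

\begin{theorem}\label{main}
Suppose $k\ge3$, $q\ge2$ and $e=3\cdot2^{k-3}$. Then
$$(q-1)^e<N(k,q)\le(2^{60}q)^e.$$
\end{theorem}

Together with Zhuk's lower bound for $q=2$, this gives the following.

\begin{corollary}
For every fixed $k\ge3$ we have $N(k,q)=\Theta(q^{3\cdot2^{k-3}})$. Moreover, $\log N(k,q)=\Theta(2^k\log q)$ uniformly in $k\ge3$ and $q\ge2$.
\end{corollary}

Let $\varnothing\ne B\subseteq E_k$. An idempotent function is \emph{$B$-absorbing} if its value is in $B$ whenever at most one argument is outside $B$. Let $N_{abs}(k,q)$ be the least $n$ such that, for all $B$, every finite $G\subseteq R_k$ with $B\in G$ and $ar(G)\le q$ that admits a $B$-absorbing function admits one of arity $n$.

\begin{theorem}\label{abs}
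Suppose $k\ge3$, $q\ge2$ and $d=2^{k-1}-1$. Then
$$(q-1)^d<N_{abs}(k,q)\le(2^{60}q)^d.$$
\end{theorem}

The constant $2^{60}$ is not optimized, and when both $k$ and $q$ are small the bound of \cite{BB} is numerically better. We do not determine the exact values. In particular, we do not know whether $N(k,q)/q^e$ tends to $1$ as $q\to\infty$.

\section{Main statements}

A tuple outside a predicate $\rho$ is \emph{essential} for $\rho$ if, for each coordinate, it can be turned into a tuple of $\rho$ by changing only this coordinate. An $n$-ary predicate is \emph{$B$-essential} if it is disjoint from $B^n$ but meets $B^{i-1}\times E_k\times B^{n-i}$ for every $i$.

All functions considered below are idempotent. So we assume that $G$ contains all one-element unary predicates.

\begin{theorem}\label{criteria}
{\rm(1) \cite{BP,Zhuk}} For $n\ge2$, the set $G$ admits a near-unanimity function of arity $n+1$ iff no predicate in $[G]$ of arity greater than $n$ has an essential tuple.

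{\rm(2) \cite[Proposition 16]{BK}} For $B\in[G]$, the set $G$ admits a $B$-absorbing function of arity $n$ iff $[G]$ contains no $B$-essential predicate of arity $n$.
\end{theorem}

\begin{theorem}[{\cite[Sections 4.1 and 4.2]{BB}, following \cite{Zhuk}}]\label{tree}
Suppose $q\ge2$, $ar(G)\le q$, $B\in[G]$, and $G$ admits a $B$-absorbing function. If $[G]$ contains a $B$-essential predicate of arity $n\ge2$, then some $B$-essential predicate of arity $n$ is defined by a formula with the following properties. Its constraints are predicates from $[G]$ of arities between $2$ and $q$. The incidence graph of its variables and constraints is a tree. Its free variables are the leaves of this tree.
\end{theorem}

Fix integers $m,M\ge2$ and two distinct symbols $a,b$, not necessarily in $E_k$. A set is \emph{marked} if it contains both $a$ and $b$. An \emph{algebra} is a nonempty set $A\subseteq E_k$ with idempotent operations $f$ of arity $M$ and $p$ of arity $2$, such that $p(a,b)=b$ if $A$ is marked. A \emph{family} is a finite indexed collection of algebras. Different members may have the same universe.

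We write $\langle x,y\rangle$ for the subuniverse generated by $x$ and $y$, and $R(U)$ for the image of a set $U$ under a binary relation $R$. For subuniverses $S\subseteq D$ of an algebra or of a product of algebras, $S\lhd D$ means that
$$f(S,\dots,S,D,S,\dots,S)\subseteq S\ \text{ for every position of }D,\quad\text{and}\quad p(S,D)\subseteq S.$$
Here $S$ may be empty. The relation $\lhd$ is preserved by projections, intersections and compositions of relations.

A \emph{system} over a family $\mathcal A$ consists of the following data.
\begin{enumerate}
\item A finite tree with root $o$, in which every node has at most $m$ children. We count every node as lying below itself.
\item An algebra $A_v\in\mathcal A$ for every node $v$.
\item A nonempty subuniverse $P$ of $\prod_vA_v$, whose elements are called \emph{solutions}. We require the \emph{gluing property}: if $\sigma,\sigma'\in P$ agree at $v$, then the tuple equal to $\sigma$ below $v$ and to $\sigma'$ elsewhere is in $P$. The projection of $P$ to $v$ is denoted by $D_v$.
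\item A \emph{goal} $S_\ell\lhd D_\ell$ for every leaf $\ell$. A solution $\sigma$ \emph{satisfies} $\ell$ if $\sigma(\ell)\in S_\ell$.
\end{enumerate}
The solutions that satisfy a given set of leaves form a set $P'\lhd P$. Let $S_v$ be the set of values at $v$ of solutions satisfying all leaves below $v$. For a leaf $\ell$ below $v$, let $D_v^\ell$ be the set of values at $v$ of solutions satisfying all leaves below $v$ other than $\ell$. These sets are subuniverses, $S_v\subseteq D_v^\ell$, and $S_v\lhd D_v$.

A system is \emph{critical} if no solution satisfies all leaves, but for each leaf $\ell$ some solution $\sigma_\ell$ satisfies all the others. Let $H(\mathcal A)$ be the supremum of the number of leaves of a critical system over $\mathcal A$.

If we keep only the solutions whose values at some nodes lie in given subuniverses, and at least one solution remains, we again get a system. It is understood that the goals are intersected with the new projections.

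We shall often use the following operation. Let $W$ be a nonempty set of nodes, none below another. For $w\in W$ let $D'_w$ be a subuniverse with $S_w\subseteq D'_w\subseteq D_w$. Keep the solutions that satisfy all leaves not below $W$ and take a value in $D'_w$ at each $w\in W$. Then delete all nodes except the nodes of $W$ and their ancestors, and give $w$ the goal $S_w$. We call the result the \emph{truncation at $W$}.

By gluing, truncation does not change $S_o$. Suppose a solution satisfies all leaves except one leaf below $w$, and its value at $w$ is in $D'_w$. Then it survives and satisfies all new leaves other than $w$.

The next theorem is proved in Section 5.

\begin{theorem}\label{heavy}
Consider a critical system and an integer $\Lambda\ge0$. Call a node \emph{heavy} if there are more than $\Lambda$ leaves below it, and suppose the root is heavy. Let $W$ be the set of heavy nodes without heavy children. Let $c=\sum3^{|A|}$, the sum being over the members $A$ of the family that are assigned to heavy nodes. Then the number of leaves is at most $c\,|W|\max(1,m\Lambda)$.
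\end{theorem}

For a set $Z$ of size $n\ge1$ put
$$\gamma(Z)=\begin{cases}\lfloor3\cdot2^{n-3}\rfloor&\text{if $Z$ is marked,}\\2^{n-1}&\text{otherwise,}\end{cases}
\qquad
\lambda(Z)=2n+12\binom n2+21\sum_{j\ge3}\binom nj,$$
and put $\gamma(\varnothing)=\lambda(\varnothing)=0$. Both functions are monotone under inclusion, and $\lambda(Z)<21\cdot2^n$. The next theorem is proved in Section 8.

\begin{theorem}\label{bound}
For every family $\mathcal A$,
$$H(\mathcal A)\le\prod_{A\in\mathcal A}m^{\gamma(A)-1}\,2^{\lambda(A)}.$$
\end{theorem}

We now derive the upper bounds, taking $m=\max(2,q-1)\le q$.

\begin{proof}[Proof of the upper bound in Theorem \ref{abs}]
Let $G$ admit a $B$-absorbing function $f$, of arity $M\ge2$. Let $p$ be the first projection, and take $a,b\notin E_k$. Suppose $[G]$ contains a $B$-essential predicate of arity $n\ge2$. We turn the formula of Theorem \ref{tree} into a system over the algebra $(E_k;f,p)$.

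Choose a root variable. Replace each variable by a binary tree of copies, all required to be equal. This binary tree has one end copy for each constraint leading from the variable away from the root. If the variable is free, it has one more end copy, which carries the goal $B$. The children of the copy belonging to a constraint are the top copies of the other variables of this constraint.

The satisfying assignments of the formula have the gluing property, since the formula is a tree. So we get a critical system with $n$ leaves. By Theorem \ref{bound},
$$n\le m^d\,2^{21\cdot2^k}<(2^{60}q)^d.$$
It remains to apply Theorem \ref{criteria}(2).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $f$ be a near-unanimity function admitted by $G$ whose arity $M=N+1$ is least possible. We may assume $N>k^2$. By Theorem \ref{criteria}(1), some $N$-ary $\rho\in[G]$ has an essential tuple $(a_1,\dots,a_N)$.

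Some element $z_0$ occurs in this tuple $n\ge N/k$ times. Fixing the other coordinates, we get a $\{z_0\}$-essential predicate of arity $n$. The previous proof then gives a critical system with $n$ leaves. Apply Theorem \ref{heavy} with $\Lambda=k$. We get
\begin{equation}\label{top}
N\le kn\le k^23^km\,|W|.
\end{equation}
For each $w\in W$ there are two different leaves $\ell,\ell'$ below $w$ with $\sigma_\ell(w)=\sigma_{\ell'}(w)$. Put $D'_w=D_w^\ell\cap D_w^{\ell'}$. The truncation at $W$ is critical. We shall view it as a system over a marked algebra.

Put $p_0(x,y)=f(y,y,x,\dots,x)$. Let $x\in S_w$ and $y\in D'_w$. Choose solutions that witness $y\in D_w^\ell$, $y\in D_w^{\ell'}$ and $x\in S_w$. Apply $f$ to the first, the second, and $M-2$ copies of the third. Every leaf below $w$ is violated by at most one argument. Hence $p_0(S_w,D'_w)\subseteq S_w$.

Let $Z=\{z\mid(z,a_2,\dots,a_N)\in\rho\}$. This set is nonempty and does not contain $a_1$. For $z\in Z$, apply $f$ to two copies of $(z,a_2,\dots,a_N)$ followed by $N-1$ tuples of $\rho$ that differ from the essential tuple only in coordinates $2,\dots,N$ respectively. We get $p_0(a_1,z)\in Z$.

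Therefore some iterate $p(x,y)=p_0(x,p_0(x,\dots p_0(x,y)\dots))$ satisfies $p(a,b)=b$, where $a=a_1$ and $b$ is an element of $Z$. Also $p(S_w,D'_w)\subseteq S_w$ for all $w\in W$.

So the truncation is a critical system over the marked algebra $(E_k;f,p)$. Theorem \ref{bound} gives $|W|\le m^{e-1}2^{21\cdot2^k}$. Since $k^23^k\le2^{2^k}$, inequality \eqref{top} gives
$$N\le2^{22\cdot2^k}m^e<(2^{60}q)^e.\qedhere$$
\end{proof}

\section{Critical systems}

The following lemma is the pumping argument of \cite{Zhuk} and \cite[Section 4.4]{BB}. A node is \emph{branching} if it has at least two children.

\begin{lemma}\label{depth}
In a critical system, a path from the root to a leaf contains at most $3^{|A|}$ branching nodes to which a given member $A$ of the family is assigned.
\end{lemma}

\begin{proof}
Let $O_v$ be the set of values at $v$ of solutions satisfying all leaves not below $v$. By gluing, $S_v\cap O_v=\varnothing$. If the lemma fails, there are branching nodes $v$ and $w$, with $w$ strictly below $v$, such that $A_v=A_w$, $S_v=S_w=S$ and $O_v=O_w=O$.

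Let $R'$ be the projection of $P$ to $(w,v)$. Let $R$ be the same projection of the solutions satisfying all leaves that are below $v$ but not below $w$. Then $R\lhd R'$ and $R(S)=S$, and every element of $O$ has an $R$-successor in $O$. Since $v$ is branching, some leaf $\ell$ is below $v$ but not below $w$. The solution $\sigma_\ell$ gives a pair in $R'\cap(S\times O)$.

Hence for every $j\le M$ there is a walk of length $M$ from $S$ to $O$ whose $j$-th step is in $R'$ and whose other steps are in $R$. Applying $f$ to these $M$ walks, we get an $R$-walk from $S$ to $O$. This contradicts $R(S)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
If $\Lambda=0$, then $W$ is the set of leaves. Let $\Lambda\ge1$. The lowest heavy ancestor of a leaf is branching. Each heavy node is the lowest heavy ancestor of at most $m\Lambda$ leaves. Every heavy node lies on a path from the root to $W$, so by Lemma \ref{depth} there are at most $c|W|$ heavy branching nodes.
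\end{proof}

\section{Blockers}

Let $\varnothing\ne U\subseteq B$ be subuniverses of an algebra. The \emph{index} of the pair $(U,B)$ is the least $i$ such that
$$f(\underbrace{U,\dots,U}_{i},B,\dots,B)\subseteq U.$$
The index is at most $M$, and it is positive if $U\ne B$.

Let $t$ be a binary term. The pair $(U,B)$ is a \emph{blocker} (for $t$) if
$$t(U,B)\cup t(B,U)\cup p(U,B)\subseteq U.$$
It is an \emph{$S$-blocker} if in addition $U\cap S=\varnothing$ and $B\cap S\ne\varnothing$. It is \emph{contained in} $D$ if $B\subseteq D$. This notion is a bounded-arity analogue of the cube term blockers of \cite{MMM,BK}.

\begin{lemma}\label{transfer}
Suppose $R$ is a subuniverse of $A\times A'$, the pair $(U,B)$ lies in $A$, and $R(U)\ne\varnothing$.

{\rm(1)} Let $B'$ be a subuniverse with $R(U)\subseteq B'\subseteq R(B)$. Every inclusion $g(X_1,\dots,X_n)\subseteq U$, where $g$ is a term and $X_j\in\{U,B\}$, remains true when $(U,B)$ is replaced by $(R(U),B')$. In particular, the index does not increase, and a blocker goes to a blocker.

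{\rm(2)} If $R\lhd R'$ and $U\ne B$, then the index of $(R(U),R(B)\cap R'(U))$ is smaller than the index of $(U,B)$.
\end{lemma}

\begin{proof}
For (1), extend each argument of $g$ to a pair in $R$ and apply $g$ to these pairs.

For (2), let $i$ be the index of $(U,B)$. Take $i-1$ arguments in $R(U)$, followed by $M-i+1$ arguments in $R(B)\cap R'(U)$. Extend the first $i-1$ arguments to pairs in $R$ starting in $U$. Extend the $i$-th to a pair in $R'$ starting in $U$, and the rest to pairs in $R$ starting in $B$. Applying $f$ gives a pair in $R$ starting in $U$.
\end{proof}

Fix $t$. A pair $(x,y)$ of elements of an algebra is an \emph{arc} if $p(x,y)\ne y$ and there is a blocker $(C,\langle x,y\rangle)$ such that
$$y\in C,\qquad y\in\langle x,z\rangle\ \text{ for all }z\in C.$$
Note that $x\ne y$, and hence $x\notin C$. The \emph{rank} of the arc is the least index of such a blocker. Let $N_i(x)$ be the set of all $y$ such that $(x,y)$ is an arc of rank $i$, and let $N(x)=\bigcup_iN_i(x)$.

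\begin{lemma}\label{arcs}
{\rm(1)} If $(x,y)$ is an arc, then $(y,x)$ is not.

{\rm(2)} Neither $(a,b)$ nor $(b,a)$ is an arc.

{\rm(3)} Suppose $S\lhd D$ and $D'$ is a subuniverse with $S\subseteq D'\subseteq D$. Then the least index of an $S$-blocker contained in $D'$ equals the least rank of an arc from $S$ to $D'\setminus S$. If one of them does not exist, neither does the other.
\end{lemma}

\begin{proof}
(1) Suppose $C$ and $C'$ witness the two arcs. Then $z=t(x,y)$ lies in $C\cap C'$. So $x\in\langle y,z\rangle\subseteq C$, a contradiction.

(2) The pair $(a,b)$ is excluded by $p(a,b)=b$. If $C$ witnessed the arc $(b,a)$, we would have $b=p(a,b)\in C$.

(3) Suppose $C$ witnesses an arc $(x,y)$ with $x\in S$ and $y\in D'\setminus S$. If $z\in C\cap S$, then $y\in\langle x,z\rangle\subseteq S$. So $(C,\langle x,y\rangle)$ is an $S$-blocker contained in $D'$.

Conversely, let $(U,B)$ be an $S$-blocker contained in $D'$. Take $x\in S\cap B$, and choose $y\in U$ with $\langle x,y\rangle$ minimal. We have $p(x,y)\in S$, so $p(x,y)\ne y$. The set $C=U\cap\langle x,y\rangle$ witnesses an arc whose rank is at most the index of $(U,B)$.
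\end{proof}

The exponents in our theorems come from the following count.

\begin{lemma}\label{count}
For every algebra $A$ of size $n$,
\begin{align*}
\sum_{x\in A}\sum_i\gamma(N_i(x))&\le\gamma(A)-1,\\
\sum_{x\in A}\sum_i\lambda(N_i(x))&\le\lambda(A)-2n-10\binom n2-9\binom n3.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{arcs}(1), the sets $\{x\}\cup Z$ with $Z\subseteq N(x)$ are different for different pairs $(x,Z)$. Hence $\sum_{x,i}\binom{|N_i(x)|}{j}\le\binom n{j+1}$ for $j\ge1$. This gives the second inequality.

If $A=\{a,b\}$, there are no arcs and the first inequality holds. Suppose $A\ne\{a,b\}$. Let $\nu(Z)$ be the number of unmarked subsets of $Z$. Then $2\gamma(Z)\le\nu(Z)$, with equality unless $Z$ is $\varnothing$ or $\{a,b\}$. We claim that
\begin{equation}\label{local}
2\sum_i\gamma(N_i(x))\le\nu(N(x))\qquad\text{if }N(x)\ne\{a,b\}.
\end{equation}
If $a$ and $b$ do not lie in two different sets $N_i(x)$, then $\nu(N(x))=\prod_i\nu(N_i(x))$. Every nonempty $N_i(x)$ contributes a factor of at least $2$, so \eqref{local} follows. Otherwise $s=|N(x)|\ge3$, and the left side is at most $2^{s-1}+2\le3\cdot2^{s-2}=\nu(N(x))$. This proves the claim. If $N(x)=\{a,b\}$, the left side of \eqref{local} exceeds the right side by at most $1$.

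By Lemma \ref{arcs}(2), the set $\{x\}\cup Z$ is unmarked whenever $Z\subseteq N(x)$ is unmarked. So
$$\sum_x\nu(N(x))=\nu(A)-1-\mu,$$
where $\mu$ is the number of nonempty unmarked subsets of $A$ that are not of this form.

Let $x_1,\dots,x_\tau$ be the elements with $N(x)=\{a,b\}$, and suppose $\tau\ge1$. They cause a total excess of at most $\tau$. The $\tau-1$ sets $\{x_1,x_j\}$, $j\ge2$, are counted by $\mu$. If there is an arc $(a,z)$, then $\{x_1,a,z\}$ is also counted by $\mu$. If there is no such arc, then \eqref{local} is strict for $x=a$. In both cases the excess is compensated.

Thus, for every $\tau\ge0$, we have $2\sum_{x,i}\gamma(N_i(x))\le\nu(A)-1=2\gamma(A)-1$. The first inequality follows by integrality.
\end{proof}

It remains to show that blockers exist. The idea of attaching an essential binary relation to an extremal configuration is similar to the doubling argument for centers in \cite{ZhukCSP}.

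\begin{lemma}\label{exist}
Suppose all algebras of a critical system have at most $r$ elements, $r\ge2$, and the system has at least $r^{2r-2}$ leaves. Then for some binary term $t$ and some leaf $\ell$, the set $D_\ell$ contains an $S_\ell$-blocker for $t$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $n=2r-2$. Choose leaves $\ell_n,\ell_{n-1},\dots,\ell_0$ in this order. After choosing $\ell_j$, $j\ge1$, keep only those remaining candidates $\ell$ for which $\sigma_\ell(\ell_j)$ takes its most frequent value $d_j$. At least $r^{j-1}$ candidates are kept. Writing $j$ for $\ell_j$, we have $\sigma_i(j)=d_j\in S_j$ for $i<j$.

Let $\rho$ be the projection to $0,\dots,n$ of the solutions satisfying all the other leaves. Put
\begin{align*}
B_j&=\{z_0\mid(z_0,\dots,z_j,d_{j+1},\dots,d_n)\in\rho\text{ for some }z_1,\dots,z_j\},\\
V_j&=\{z_0\mid(z_0,\dots,z_j,d_{j+1},\dots,d_n)\in\rho\text{ for some }z_1\in S_1,\dots,z_j\in S_j\}.
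\end{align*}
Both sequences are nondecreasing and consist of nonempty sets. Each $V_j$ is disjoint from the nonempty set $S_0$. So the two sequences together have at most $2r-3$ strict increases. Fix $j\ge1$ with $V_j=V_{j-1}$ and $B_j=B_{j-1}$.

Let $F'$ be the set of pairs $(z_0,z_j)$ obtained from the tuples $(z_0,\dots,z_j,d_{j+1},\dots,d_n)\in\rho$. Let $F$ be the set of pairs obtained from those tuples that also have $z_i\in S_i$ for $0<i<j$. Let $B$ be the first projection of $F$, and let $V=V_j$. Then
\begin{equation}\label{gadget}
F\lhd F',\qquad V=F^{-1}(S_j)=F^{-1}(d_j),\qquad B\times\{d_j\}\subseteq F'.
\end{equation}
Moreover, $\sigma_j(0)\in B\cap S_0$. Finally, $p(V,B)\subseteq V$ because $S_j\lhd D_j$.

\emph{Step 2.} Call a pair of subuniverses $(U,B')$ \emph{derived} if, for some $h\in\{0,j\}$ and some subuniverse $R$ of $D_0\times D_h$,
$$\varnothing\ne U=R(V)\subseteq B'\subseteq R(B),\qquad U\cap S_h=\varnothing,\qquad B'\cap S_h\ne\varnothing.$$
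The pair $(V,B)$ is derived. Choose a derived pair $(U,B')$ of least index, together with its $R$ and $h$. We claim:

\smallskip
$(*)$ Every subuniverse $Q$ of $B'\times B$ that meets $U\times B$ and $B'\times V$ also meets $U\times V$.
\smallskip

Suppose not. Then $Q(U)$ is a nonempty subset of $B\setminus V$. Let $R_1$ be $Q$ followed by $F$, and let $R_1'$ be $Q$ followed by $F'$. Then $R_1\lhd R_1'$. By \eqref{gadget}, the set $R_1(U)$ is nonempty and disjoint from $S_j$.

Since $Q(B')$ meets $V$, we have $d_j\in R_1(B')$. Since $B\times\{d_j\}\subseteq F'$, we have $d_j\in R_1'(U)$. So the pair $(R_1(U),R_1(B')\cap R_1'(U))$ is derived, by means of $R$ followed by $R_1$. By Lemma \ref{transfer}(2) it has a smaller index, a contradiction.

\emph{Step 3.} We find a binary term $t$ with $t(U,B')\subseteq U$ and $t(B,V)\subseteq V$, arguing as in \cite[Proposition 16]{BK}. For $I\subseteq U\times B'$ and $J\subseteq B\times V$, call a term \emph{good for $(I,J)$} if it maps $I$ into $U$ and $J$ into $V$. We show by induction on $|I|+|J|$ that a good term exists.

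If $I$ or $J$ is empty, a projection is good. Otherwise take $\alpha\in I$ and $\beta\in J$. Let $Q$ be the set of pairs $(g(\alpha),g(\beta))$, where $g$ is good for $(I\setminus\{\alpha\},J\setminus\{\beta\})$. This is a subuniverse of $B'\times B$. By the inductive assumption it meets $U\times B$ and $B'\times V$. By $(*)$ it meets $U\times V$, which gives a term good for $(I,J)$.

Now apply Lemma \ref{transfer}(1) to $R$. The inclusions $t(B,V)\subseteq V$ and $p(V,B)\subseteq V$ give $t(B',U)\subseteq U$ and $p(U,B')\subseteq U$. So $(U,B')$ is an $S_h$-blocker for $t$ contained in $D_h$.
\end{proof}

\section{Transformation of systems}

In this section $t$ is fixed. The transformation below retracts all algebras of a system by one term, using one fixed solution as a parameter. Consistent retractions of this kind were used by Mar\'oti \cite{Maroti}.

\begin{theorem}\label{phase}
Consider a system over $\mathcal A$ and an $S_o$-blocker $(U,B)$ in $A_o$ of index $i$. Suppose that for every leaf $\ell$ the set $D_o^\ell$ meets $U$, and $D_\ell$ contains no $S_\ell$-blocker of index less than $i$.

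Then the same tree carries a critical system over a family $\mathcal C$ of the following form. For each $A\in\mathcal A$ and $x\in A$ it has at most one member, and the universe of this member is a subset of $N_i(x)$.
\end{theorem}

\begin{proof}
Keep only the solutions whose value at $o$ is in $B$. The assumptions still hold. Fix a solution $\pi$ that satisfies all leaves. Let $C_v$ be the set of values at $v$ of solutions $\sigma$ with $\sigma(o)\in U$.

\smallskip
\emph{Claim 1. If a solution $\pi'$ satisfies all leaves, then $\pi'(v)\notin C_v$ for every $v$.}

Suppose $\pi'(v)\in C_v$, and let $\ell$ be a leaf below $v$. Let $R'$ be the projection of $P$ to $(o,\ell)$. Let $R\lhd R'$ be the same projection of the solutions satisfying all leaves other than $\ell$. The set $R(U)$ is nonempty and disjoint from $S_\ell$.

We have $\pi'(\ell)\in R(B)\cap S_\ell$. By gluing at $v$, also $\pi'(\ell)\in R'(U)$. By Lemma \ref{transfer}, the pair $(R(U),R(B)\cap R'(U))$ is an $S_\ell$-blocker of index less than $i$. This is a contradiction.

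\smallskip
\emph{Claim 2. If $(C',B')$ is a blocker contained in $D_v$, its index is less than $i$, and $\pi(v)\in B'$, then some solution satisfying all leaves has its value at $v$ in $C'$.}

Suppose not. Take a minimal set $J$ of leaves such that no solution satisfying $J$ has its value at $v$ in $C'$. Since $C'\subseteq D_v$, the set $J$ contains a leaf $\ell$. Let $R$ be the projection to $(v,\ell)$ of the solutions satisfying $J\setminus\{\ell\}$.

Then $R(C')$ is nonempty and disjoint from $S_\ell$, while $\pi(\ell)\in R(B')\cap S_\ell$. So $(R(C'),R(B'))$ is an $S_\ell$-blocker of index less than $i$, a contradiction.

\smallskip
Let $\mathcal P$ be the set of binary terms $g$ with $g(\pi(o),U)\subseteq U$. Each term acts on the disjoint union of the sets $A\times A$, $A\in\mathcal A$, by $(x,y)\mapsto(x,g(x,y))$. The maps given by $\mathcal P$ form a finite monoid.

Choose $\varepsilon\in\mathcal P$ whose map has an image of least size. Replacing $\varepsilon$ by a power, we may assume that this map is idempotent. By minimality, $\varepsilon\circ g$ permutes the image of $\varepsilon$ for every $g\in\mathcal P$. Put
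$$P^*=\{\sigma\in P\mid\sigma(o)\in U,\ \varepsilon(\pi,\sigma)=\sigma\}.$$

\smallskip
\emph{Claim 3. For $\sigma\in P^*$ and every node $v$, we have $\sigma(v)\in N_i(\pi(v))$.}

Put $x=\pi(v)$, $y=\sigma(v)$ and $C=\{g(x,y)\mid g\in\mathcal P\}$. The set $C$ is a subuniverse containing $y$.

Let $g,g_1,\dots,g_i\in\mathcal P$, and let $h,h_{i+1},\dots,h_M$ be arbitrary binary terms. Since $(U,B)$ is a blocker of index $i$, the terms
$$t(g,h),\quad t(h,g),\quad p(g,h),\quad f(g_1,\dots,g_i,h_{i+1},\dots,h_M)$$
belong to $\mathcal P$. Hence $(C,\langle x,y\rangle)$ is a blocker of index at most $i$.

If $z=g(x,y)$ with $g\in\mathcal P$, then a positive power of $\varepsilon\circ g$ fixes $(x,y)$. So $y\in\langle x,z\rangle$. The solution $p(\pi,\sigma)$ satisfies all leaves and $y\in C_v$, so Claim 1 gives $p(x,y)\ne y$. Thus $(x,y)$ is an arc of rank at most $i$.

Suppose a blocker $(C',\langle x,y\rangle)$ of index less than $i$ witnesses this arc. By Claim 2, some solution $\pi''$ satisfies all leaves and has $\pi''(v)\in C'$. Then $y=h(x,\pi''(v))$ for some term $h$. The solution $h(\pi,\pi'')$ satisfies all leaves and takes the value $y\in C_v$ at $v$. This contradicts Claim 1, and Claim 3 is proved.

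\smallskip
For $A\in\mathcal A$ and $x\in A$, put
$$K(A,x)=\{y\in N_i(x)\mid\varepsilon(x,y)=y\}.$$
If this set is nonempty, define operations on it by
$$f^*(y_1,\dots,y_M)=\varepsilon(x,f(y_1,\dots,y_M)),\qquad p^*(y_1,y_2)=\varepsilon(x,p(y_1,y_2)).$$
Whenever the right side is not in $K(A,x)$, we take the value $y_1$ instead. These operations are idempotent, and $p^*(a,b)=b$ if $K(A,x)$ is marked. Let $\mathcal C$ be the family of these algebras, and assign $K(A_v,\pi(v))$ to the node $v$.

If $\sigma_1,\dots,\sigma_M\in P^*$, then $\varepsilon(\pi,f(\sigma_1,\dots,\sigma_M))\in P^*$, and likewise for $p$. By Claim 3, the exceptional value $y_1$ is never used in these computations. So $P^*$ is closed under $f^*$ and $p^*$. It has the gluing property, since it is defined inside $P$ by conditions on single nodes.

As the new goal of $\ell$, take the intersection of $S_\ell$ with the projection of $P^*$ to $\ell$. The condition $\lhd$ holds for the new operations, because $\pi(\ell)\in S_\ell$.

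No element of $P^*$ satisfies all leaves, since $U\cap S_o=\varnothing$. For each leaf $\ell$, some $\sigma\in P$ with $\sigma(o)\in U$ satisfies all other leaves. Then $\varepsilon(\pi,\sigma)$ lies in $P^*$ and satisfies them too. So the new system is critical.
\end{proof}

\section{Proof of the main theorems}

We first prove the remaining statement of Section 4.

\begin{proof}[Proof of Theorem \ref{bound}]
We use induction on the largest size $r$ of an algebra in $\mathcal A$. If $r=1$, a critical system has only one leaf. Let $r\ge2$.

Fix a binary term $t$. The \emph{level} of a leaf $\ell$ at a node $v$ above it is the least index of an $S_v$-blocker contained in $D_v^\ell$. It is $\infty$ if there is no such blocker. By Lemma \ref{arcs}(3), the level is also the least rank of an arc from $S_v$ to $D_v^\ell\setminus S_v$.

Let $\Psi(i)$ be the supremum, over all systems over $\mathcal A$ and all their nodes $v$, of the number of leaves having level at most $i$ at $v$. It suffices to consider $v=o$, since we may project to the subtree below $v$. Put $\Theta(i)=\max(1,m\Psi(i))$. Then $\Psi(0)=0$ and $\Theta(0)=1$.

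Let $\mathcal A_i$ be the set of members of $\mathcal A$ having an arc of rank $i$. If it is empty, then $\Psi(i)=\Psi(i-1)$. Otherwise put
$$r_i=\max_{A\in\mathcal A_i}|A|,\qquad c_i=\sum_{A\in\mathcal A_i}3^{|A|},\qquad
H_i=\frac1m\prod_{A\in\mathcal A}\prod_{x\in A}m^{\gamma(N_i(x))}2^{\lambda(N_i(x))}.$$
Note that $H_i\ge1$. The algebras of a family $\mathcal C$ given by Theorem \ref{phase} have fewer than $r$ elements. So $H(\mathcal C)\le H_i$ by the inductive assumption. We prove by induction on $i$ that $\Psi(i)$ is finite and that, when $\mathcal A_i\ne\varnothing$,
\begin{equation}\label{step}
\Theta(i)\le2r_ic_i\,mH_i\,\Theta(i-1).
\end{equation}

Consider the leaves of level exactly $i$ at the root. For each such leaf $\ell$, the set $D_o^\ell\setminus S_o$ contains the end $y$ of an arc of rank $i$ starting in $S_o$. Group these leaves according to $y$. We get at most $r_i$ groups. For each group $L$ there is one $S_o$-blocker $(U,B)$ of index $i$ such that $D_o^\ell$ meets $U$ for all $\ell\in L$. Since $\Psi(i-1)\le\Theta(i-1)$, to obtain \eqref{step} it is enough to show that
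\begin{equation}\label{group}
|L|\le c_iH_i\,\Theta(i-1).
\end{equation}

Truncate the system at $L$, with $D'_\ell=D_\ell$, and work in the resulting system. Call a node heavy if there are more than $\Lambda=\Psi(i-1)$ leaves below it. If the root is not heavy, \eqref{group} is clear.

Below every heavy node $w$ there is a leaf $\ell_w$ whose level at $w$ is at least $i$. Let $R$ be the projection to $(o,w)$ of the solutions satisfying all leaves other than $\ell_w$. The set $R(U)$ is nonempty, and by gluing it is disjoint from $S_w$. The set $R(B)$ meets $S_w$ and lies in $D_w^{\ell_w}$. By Lemma \ref{transfer}(1), the level of $\ell_w$ at $w$ is exactly $i$. In particular, $A_w\in\mathcal A_i$.

Let $W$ be the set of heavy nodes without heavy children. The truncation at $W$ with $D'_w=D_w^{\ell_w}$ satisfies the assumptions of Theorem \ref{phase}. Hence $|W|\le H_i$. On the other hand, the system with leaves $L$ becomes critical when we keep only the solutions whose value at $o$ is in $U$. Now Theorem \ref{heavy} gives \eqref{group}, and \eqref{step} is proved.

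Let $\Psi^*$ and $\Theta^*$ be the largest values of $\Psi(M)$ and $\Theta(M)$ over all $t$. They exist because there are only finitely many binary term operations on $\mathcal A$. Consider any critical system over $\mathcal A$. Define heavy nodes and the set $W$ with $\Lambda=r\Psi^*$.

For $w\in W$, more than $\Psi^*$ leaves $\ell$ below $w$ have the same value $\sigma_\ell(w)$. Let $D'_w$ be the intersection of their sets $D_w^\ell$. By the definition of $\Psi^*$, the set $D'_w$ contains no $S_w$-blocker for any $t$. If $W\ne\varnothing$, the truncation at $W$ is critical, so Lemma \ref{exist} gives $|W|<r^{2r-2}$. By Theorem \ref{heavy}, or trivially if the root is not heavy, the number of leaves is at most
$$r^{2r}\,\Theta^*\sum_{A\in\mathcal A}3^{|A|}.$$

Take a term $t$ that attains $\Theta^*$, and multiply the inequalities \eqref{step}. We have $2r_ic_i\le\prod_{A\in\mathcal A_i}8^{|A|}$. An algebra of size $n$ belongs to at most $\binom n2$ of the sets $\mathcal A_i$. Therefore, writing $n=|A|$ in each factor,
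$$H(\mathcal A)\le\prod_{A\in\mathcal A}\Bigl(n^{2n}\,3^n\,8^{n\binom n2}\prod_{x\in A}\prod_i m^{\gamma(N_i(x))}2^{\lambda(N_i(x))}\Bigr).$$
Since $n\le2^{n-1}$ and $n\binom n2=3\binom n3+2\binom n2$, we have
$$\log_2\bigl(n^{2n}3^n8^{n\binom n2}\bigr)\le2n+10\binom n2+9\binom n3.$$
Lemma \ref{count} now completes the proof.
\end{proof}

We turn to the lower bounds. They are trivial for $q=2$, so let $q\ge3$ and $m=q-1$. We start from Zhuk's example in the form given in \cite{BD}. The function $\varphi$ below is the one used there, and the predicates $\rho_h$ are restrictions of the predicates used there.

For $0\le h<2^{k-1}$, define $X_h\subseteq\{1,\dots,k-1\}$ by $h=\sum_{j\in X_h}2^{j-1}$. For $h<2^{k-1}-1$, let $i=\min X_{h+1}$ and $T=X_{h+1}\setminus\{i\}$. Then $X_h=\{1,\dots,i-1\}\cup T$. Define a predicate of arity $q$ by
$$\rho_h=\Bigl(\bigl(\{0,\dots,i-1\}\times\{0,i\}^m\bigr)\setminus\{(0,i,\dots,i)\}\Bigr)\cup\{(j,\dots,j)\mid j\in T\}.$$
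For $\alpha\in E_k^M$, let $n_j$ be the number of entries of $\alpha$ that are at most $j$. Let $\varphi(\alpha)$ be the largest $j\ge1$ with $n_j>m^{2^{j-1}}n_{j-1}$. If there is no such $j$, let $\varphi(\alpha)=0$.

\begin{lemma}\label{phi}
{\rm(1)} The value $\varphi(\alpha)$ is an entry of $\alpha$.

{\rm(2)} If all entries of $\alpha$ lie in $X_h\cup\{0\}$ and $\varphi(\alpha)=0$, then $n_0\ge M/m^h$.

{\rm(3)} The function $\varphi$ preserves every $\rho_h$.
\end{lemma}

\begin{proof}
If $j\ge1$ is not an entry, then $n_j=n_{j-1}$. If $0$ is not an entry, the least entry satisfies the defining inequality. This gives (1). For (2), multiply the inequalities $n_j\le m^{2^{j-1}}n_{j-1}$ over $j\in X_h$.

For (3), write $M$ tuples of $\rho_h$ as the columns of a matrix. For $j\ge i$, the number $n_j$ is the same in all rows. So either $\varphi$ takes the same value from $T$ on all rows, or the resulting column lies in $\{0,\dots,i-1\}\times\{0,i\}^m$.

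In the second case, suppose the first row gives $0$. Then this row has at least $n_i/m^{2^{i-1}-1}$ zeros. Each column starting with $0$ has another $0$. So some other row has at least $n_i/m^{2^{i-1}}$ zeros, and $\varphi$ is $0$ on that row. Thus the resulting column is not $(0,i,\dots,i)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{abs}]
Let $B=X_d=\{1,\dots,k-1\}$ and $G=\{B,\rho_0,\dots,\rho_{d-1}\}$. By Lemma \ref{phi}, for $M=m^d+1$ the function $\varphi$ is $B$-absorbing and is admitted by $G$.

Take a complete $m$-ary tree of depth $d$. Impose $\rho_h$ on every node of depth $h$ together with its children. Let $\rho$ be the resulting predicate on the $m^d$ leaves.

Suppose all leaves below a node of depth $h$ range over $B$. By downward induction on $h$, the constraints below this node allow exactly the values in $X_h$ at the node. Since $X_0=\varnothing$, the predicate $\rho$ contains no tuple with all entries in $B$.

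Now put $0$ on the path from the root to one leaf. Put $\min X_h$ on the other children of its node of depth $h-1$, for each $h$. This assignment extends to the whole tree with all other leaves in $B$. So $\rho$ is $B$-essential, and $G$ admits no $B$-absorbing function of arity at most $m^d$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Put $u=k-2$ and $s=k-1$. Then $X_e=\{u,s\}$, and no $X_h$ with $h<e$ contains both $u$ and $s$. We use the pair $\{u,s\}$ for the leaves. Define
$$\rho^*=\bigl((X_{e-1}\cup\{0\})\times\{u,s\}^m\bigr)\setminus\{(0,s,\dots,s)\},\qquad G=\{\rho_0,\dots,\rho_{e-2},\rho^*\}.$$
Let $M=m^e+1$. Let $\psi$ agree with $\varphi$ outside $\{u,s\}^M$. On $\{u,s\}^M$, let $\psi$ equal $s$ if at most one argument is $u$, and $u$ otherwise.

The function $\psi$ is a near-unanimity function. This is clear on $\{u,s\}^M$. Consider any other tuple with $M-1$ entries $i$ and one entry $j\ne i$. If $j<i$, the value is $i$ because $M>m^{2^{i-1}}$. If $j>i$, the value is not $j$ because $M\le m(M-1)$, so again it is $i$.

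For $h\le e-2$, no coordinate of $\rho_h$ takes both values $u$ and $s$. So $\psi$ acts on $\rho_h$ as $\varphi$ does, and preserves it.

Now apply $\psi$ to $M$ columns from $\rho^*$, and suppose the first row gives $0$. By Lemma \ref{phi}(2), this row has at least $M/m^{e-1}>m$ zeros. Each of the corresponding columns contains $u$ in another row. So one of the other $m$ rows contains $u$ at least twice, and gives $u$. Together with Lemma \ref{phi}(1), this shows that $\psi$ preserves $\rho^*$. Thus $G$ admits $\psi$.

Take a complete $m$-ary tree of depth $e$. Impose $\rho_h$ at depth $h\le e-2$ and $\rho^*$ at depth $e-1$. If all leaves below a node of depth $h<e$ equal $s$, the possible values at this node are exactly those in $X_h$. So the predicate on the leaves does not contain $(s,\dots,s)$.

If exactly one leaf equals $u$ and the others equal $s$, put $0$ on all proper ancestors of this leaf and extend as in the previous proof. Hence $(s,\dots,s)$ is an essential tuple for a predicate of arity $m^e$ in $[G]$. By Theorem \ref{criteria}(1), the set $G$ admits no near-unanimity function of arity at most $m^e$.
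\end{proof}

\end{document}
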